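\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\newcommand{\tr}{\mathop{\rm tr}\nolimits}
\newcommand{\Dr}{{\det}_r}
\newcommand{\EE}{\mathbb{E}}

\begin{document}
\title{\Large Exact string order in an infinite number of spin chains\\
beyond the Jordan-Wigner transformation,\\
with exponent $\beta=m/8$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
String order parameters are derived for open spin chains in which each
interaction anticommutes with its $p$ nearest neighbors on either side.
The case $p=1$ is the algebra of the transverse Ising and cluster chains.
For $p\geq 2$ the spectrum is known to be free, but the interactions are not
bilinear in fermions. For every $p$ and arbitrary couplings, the expectation
value of a string that starts at the boundary is shown to be a principal minor
of the square root of a band matrix, in every eigenstate.
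For couplings $K_0>K_1,\ldots,K_p$ repeated periodically, the bulk string order
equals $\prod_{a=1}^p(1-K_a^2/K_0^2)^{1/4}$, and the $p$ competing string orders
vanish. The exponent $\beta=m/8$ is thus realized, for every $m\leq p$, in a
single connected chain. At the uniform multicritical point, the boundary string
of length $r$ is a product of gamma functions and decays as $r^{-p/8}$.
\end{abstract}

\section{Introduction}

An order parameter is usually much harder to calculate than a free energy.
The spontaneous magnetization of the square-lattice Ising model was derived by
Yang \cite{Yang} eight years after Onsager's solution \cite{Onsager}.
Its counterpart for the transverse Ising chain was given by Pfeuty
\cite{Pfeuty}. The standard derivation has three steps: the interactions are
written as fermion bilinears, Wick's theorem gives a Toeplitz determinant, and
Szeg\H{o}'s theorem gives its limit.

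Minami \cite{Minami16,Minami17} showed that these steps need only commutation
relations. Consider Hermitian operators $\eta_0,\ldots,\eta_M$ with
\begin{equation}
\eta_j^2=1,\qquad
\eta_j\eta_k=
\begin{cases}
-\eta_k\eta_j & 1\leq|j-k|\leq p,\\
\phantom{-}\eta_k\eta_j & |j-k|>p,
\end{cases}
\label{cond}
\end{equation}
which we call a series of range $p$, and the Hamiltonian
\begin{equation}
{\cal H}=-\sum_{j=0}^M b_j\eta_j .
\label{ham}
\end{equation}
Every series of range $p=1$ generates its own fermions. In \cite{Minami17}
this was used to obtain the string order parameters and the phase diagram of
infinitely many XY and cluster-type chains. The string exponent $m/4$ and the
central charge $m/2$ found there come from a decoupling into $m$ chains
(see also \cite{Perk17}). String correlations are now known for general
finite-range bilinear chains of this symmetry class \cite{VJP,JV19,JV23}.
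It is also known that the interactions can be mapped one by one to bilinears
exactly when their anticommutation graph is a line graph \cite{CF}
(see also \cite{Ogura}).

Long chains with $p\geq2$ are outside this class \cite{ECF}. Fendley
\cite{Fendley} nevertheless found that the spectrum for $p=2$ is that of free
fermions, with three gapped phases that meet at a point with dynamical exponent
$z=3/2$. Alcaraz and Pimenta \cite{AP} treated all $p$ and found $z=(p+1)/2$,
and the solution was extended to large classes of claw-free graphs
\cite{ECF,CEM,FPV}. Much less is known about correlations, because no expansion
of a bulk $\eta_j$ in these fermions is available. There are exact dynamical
results for operators at the edge \cite{VMP}, and numerical results for Ising
chains with the same spectrum \cite{APS}. The expectation value of a single
$\eta_j$ follows by differentiating the energy; this is done in \cite{SBPV},
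where products of several $\eta_j$ are left as an open problem. To our
knowledge, no order parameter has been calculated for any $p\geq 2$.

In this paper, the string order parameters are obtained for every range $p$.
Let $P=p+1$. We first derive a determinant formula, (\ref{main}) below, for
\begin{equation}
S_r=\eta_0\,\eta_P\,\eta_{2P}\cdots\eta_{P(r-1)},
\label{Sr}
\end{equation}
valid for arbitrary couplings and in every eigenstate of a finite chain. We then
take $b_{Pj+a}=K_a$ with $K_0>K_1,\ldots,K_p>0$, and consider the bulk strings
\begin{equation}
I_\kappa(n)=\Big\langle\prod_{j=i}^{i+n-1}\eta_{Pj+\kappa}\Big\rangle_0
\qquad(\kappa=0,1,\ldots,p),
\label{Ik}
\end{equation}
where $\langle\ \rangle_0$ refers to any ground state. We prove that
\begin{equation}
I_0(\infty)=\prod_{a=1}^p\Big(1-\frac{K_a^2}{K_0^2}\Big)^{1/4},
\qquad I_\kappa(\infty)=0\quad(\kappa\neq0).
\label{order}
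\end{equation}
The case $p=1$ is the Ising result of \cite{Pfeuty,Minami17}. Finally we
evaluate $\langle S_r\rangle_0$ in closed form at the point where all the
couplings are equal.

Wick's theorem is replaced by two facts. An operator that reverses the signs of
all the couplings to the left of a given point changes the occupation of a fixed
number of modes. The probabilities of these changes are then determined by a
classical integrable flow of the couplings, the Bogoyavlensky lattice
\cite{Bogo}, which acts on (\ref{ham}) by unitary transformations. For $p=1$,
relations between correlation functions and the Toda equation go back to Perk
\cite{Perk80}.

\section{Model and the free energy}

Let $N\geq2$ and $M=P(N-1)$, and write $H=-{\cal H}$. We take $b_j>0$ for
$0\leq j\leq M$, since signs can be absorbed in $\eta_j$, and put $b_j=0$
otherwise. The $\eta_j$ are products of Pauli operators, and we assume that no
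nonempty product of distinct $\eta_j$ is a multiple of the identity. The ordered
products are then linearly independent, and the nonempty ones are traceless.
Algebraic identities and normalized traces are therefore the same for all series
of range $p$. One such series, on the sites $0,\ldots,M$, is
\begin{equation}
\eta_j=\sigma^z_{j-p}\cdots\sigma^z_{j-1}\sigma^x_j ,
\label{standard}
\end{equation}
where factors with negative indices are omitted.

Other examples are built from any series $\{e_j\}$ of range $1$, such as those
in \cite{Minami17}, and a series $\{\theta_j\}$ of range $p-1$ on a second set
of spins:
\begin{equation}
\eta_{Pj}=e_{2j},\qquad
\eta_{Pj+a}=e_{2j+1}\,\theta_{pj+a-1}\quad(1\leq a\leq p).
\label{tower}
\end{equation}
Here $\eta_{Pj+a}$ and $\eta_{P(j+1)+a'}$ anticommute exactly when $a'<a$, as
(\ref{cond}) requires, and the other relations are immediate. For
$e_{2j}=\sigma^z_j\sigma^z_{j+1}$ and $e_{2j+1}=\sigma^x_{j+1}$ we have
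$I_0(n)=\langle\sigma^z_i\sigma^z_{i+n}\rangle_0$. For
$e_{2j}=\sigma^x_j\sigma^z_{j+1}\sigma^x_{j+2}$ and
$e_{2j+1}=\sigma^x_{j+1}\sigma^x_{j+2}$, $I_0(n)$ is the string order of the
cluster state. These examples are written out for $p=2$ in Table 1.

Let us introduce $N\times N$ matrices with indices $0,\ldots,N-1$. Let $E$ have
the entries $E_{j,j+1}=1$, and let $W_a$ $(1\leq a\leq p)$ have the entries
$(W_a)_{j,j-1}=b^2_{P(j-1)+a}$, all other entries being zero. Define
\begin{equation}
L=V_1V_2\cdots V_p\,U,\qquad V_a=1+W_a,\qquad
U=E+{\rm diag}(b_0^2,b_P^2,\ldots,b_M^2).
\label{L}
\end{equation}
Then $L_{j,j+1}=1$, and $L_{ij}=0$ unless $-1\leq i-j\leq p$. As a product of
nonnegative bidiagonal matrices, $L$ has only nonnegative minors. It is
nonsingular, and the entries next to its diagonal are positive. By the
Gantmacher-Krein theorem \cite{GK}, such a matrix has simple positive
eigenvalues. We denote them by $\varepsilon_k^2$, with
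$0<\varepsilon_1<\cdots<\varepsilon_N$.

Call a set $I$ of indices sparse if its elements differ pairwise by more than
$p$, and define the sums over sparse sets
\begin{equation}
T(u)=\sum_{I\subset[0,M]}(-u)^{|I|}\prod_{j\in I}b_j\eta_j,\qquad
{\cal P}_m(x)=\sum_{I\subset[0,m-1]}(-x)^{|I|}\prod_{j\in I}b_j^2 .
\end{equation}
We have ${\cal P}_{m+1}={\cal P}_m-xb_m^2{\cal P}_{m-p}$, and ${\cal P}_m=1$ for
$m\leq0$. Put $Q_m=x^{\lceil m/P\rceil}{\cal P}_m(1/x)$, and form the vectors
$v^{(a)}_j=Q_{P(j-1)+a}$ for $1\leq a\leq P$. The recursion becomes
\[
v^{(a)}=V_av^{(a+1)}\quad(1\leq a\leq p),\qquad
xv^{(P)}=Uv^{(1)}+Q_{M+1}{\bf e},
\]
where ${\bf e}$ is the last unit vector. Since $V_a{\bf e}={\bf e}$, we get
$(x-L)v^{(1)}=Q_{M+1}{\bf e}$. Cramer's rule for the component $v^{(1)}_0=1$
gives $\det(x-L)=Q_{M+1}$, that is,
\begin{equation}
{\cal P}_{M+1}(x)=\prod_{k=1}^N(1-x\varepsilon_k^2).
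\label{charpoly}
\end{equation}

We use the following known result (\cite{Fendley} for $p=2$, and
\cite{AP,ECF} in general). With $\varepsilon_k$ given by (\ref{charpoly}),
there are commuting Hermitian operators $\hat s_k$ with $\hat s_k^2=1$ such that
\begin{equation}
T(u)=\prod_{k=1}^N(1-u\varepsilon_k\hat s_k),\qquad
H=\sum_{k=1}^N\varepsilon_k\hat s_k ,
\label{known}
\end{equation}
and all the joint eigenvalues $s\in\{\pm1\}^N$ have the same multiplicity
$g_N$. The partition function is therefore
\begin{equation}
Z=g_N\det\big(2\cosh\beta\sqrt L\,\big).
\end{equation}

Write $\lambda_k=s_k\varepsilon_k$ and $\hat\lambda_k=\hat s_k\varepsilon_k$.
By (\ref{known}), the projector onto the joint eigenspace $s$ is
\begin{equation}
\Pi_s=\prod_{k=1}^N\frac{T(-1/\lambda_k)}{\prod_{l=1}^N(1+\lambda_l/\lambda_k)} .
\label{proj}
\end{equation}
It is a polynomial in the $\eta_j$ and is continuous in the couplings. The ground
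states have $s_k=+1$ for all $k$, and the gap above them is $2\varepsilon_1$.

\section{Correlation functions}

We now calculate $\Pi_sS_r\Pi_s$. By (\ref{proj}) it is enough to work with the
series (\ref{standard}). There the commuting operators
\begin{equation}
X_m=\sigma^z_0\sigma^z_1\cdots\sigma^z_{m-1}\qquad(0\leq m\leq M+1,\ X_0=1)
\end{equation}
anticommute with $\eta_j$ for $j<m$, and commute with $\eta_j$ for $j\geq m$.
The string $S_r$ anticommutes with $\eta_j$ exactly when $P(r-1)<j<Pr$.

For $F\subset\{1,\ldots,N\}$, let $s^F$ be $s$ with the signs in $F$ reversed.
Every operator $O$ is the sum of its components
\begin{equation}
O^F=\sum_s\Pi_{s^F}\,O\,\Pi_s .
\end{equation}
We say that $O$ flips at most $r$ modes if $O^F=0$ for $|F|>r$, and exactly $r$
modes if $O^F=0$ for $|F|\neq r$. We also use the notation
\[
\delta O=\tfrac12[H,O],\qquad [O,O']_k=\tfrac12\big(OO'-(-1)^kO'O\big).
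\]
The map $\delta$ acts on each component separately, and
$(\delta O)^{\{l\}}=\hat\lambda_lO^{\{l\}}$. Under multiplication the sets $F$
combine by symmetric difference. Hence, if $O$ flips at most one mode and $O'$ at
most $r$, then $[O,O']_k$ flips at most $r+1$, and
\begin{equation}
\big([O,O']_k\big)^F=\sum_{l\in F}\big[O^{\{l\}},O'^{\,F\setminus\{l\}}\big]_k
\qquad(|F|=r+1).
\label{top}
\end{equation}

\medskip
Let us first recall why $X_a$ flips at most one mode when $1\leq a\leq P$; this
is the edge-operator identity of \cite{Fendley,ECF}. Put
$h=\sum_{j<a}b_j\eta_j$. Its terms anticommute, so $h^2$ is a number. Write
$T(u)=T'-uT''$, where $T'$ collects the sparse sets with no element below $a$.
Then $X_aT(u)X_a=T'+uT''$. For $j<a$, a term of $T'$ contains at most one factor
that anticommutes with $\eta_j$. Therefore $\{T',h\}=2T''$, and
$[T'',h]=\frac12[T',h^2]=0$. These relations give
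$(T'-uT'')(1+uh)=(1-uh)(T'+uT'')$. Since $\delta X_a=hX_a$, this reads
\begin{equation}
T(u)\,(X_a+u\,\delta X_a)=(X_a-u\,\delta X_a)\,T(u).
\end{equation}
If $\Pi_sX_a\Pi_{s^F}\neq0$, it follows with $d=\sum_{k\in F}\lambda_k$ that
\[
(1+ud)\prod_{k\in F}(1-u\lambda_k)=(1-ud)\prod_{k\in F}(1+u\lambda_k).
\]
The two products over $F$ have no common zero, and thus $|F|\leq1$.

\medskip
Next we generate all the $X_m$ from these edge operators. (Repeated commutators
of an edge operator were expanded in paths in \cite{CEM,FPV}; here only the path
that reaches farthest is needed.) Let $0\leq m\leq M+1-P$, and write
\begin{equation}
m=a-1+p(k-1),\qquad 1\leq a\leq p,\quad k\geq1 .
\label{mak}
\end{equation}
The operator $\delta^kX_a$ is the sum of
$b_{j_k}\eta_{j_k}\cdots b_{j_1}\eta_{j_1}X_a$ over the sequences in which each
$\eta_{j_l}$ anticommutes with the product on its right. Each $\eta_{j_l}$ must
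anticommute with $X_a$ or with an earlier factor, so $j_l\leq a-1+p(l-1)$.
Exactly one sequence reaches the index $m$, namely $j_l=a-1+p(l-1)$ for all $l$.
Write its term as $\pi_mZ_m$, where
\[
\pi_m=b_{j_1}\cdots b_{j_k},\qquad Z_m=\eta_{j_k}\cdots\eta_{j_1}X_a .
\]
Moving $X_m$ through this term gives the sign $(-1)^{k-1}$. Moving it through
any other term gives $(-1)^k$. Hence $[\delta^kX_a,X_m]_k=\pi_mZ_mX_m$.

The operator $\eta_{j_l}$ anticommutes with the $\eta_j$ whose indices lie in
$[j_l-p,j_l-1]$ or in $[j_l+1,j_l+p]$. As $l$ varies, the first intervals cover
$[0,m-1]$ once, and the second ones cover $[a,m+p]$ once. So $Z_mX_m$
anticommutes with $\eta_j$ exactly when $j<m+P$. Thus $Z_mX_m=C_mX_{m+P}$, where
the unitary $C_m$ commutes with every $\eta_j$ and is independent of the
couplings. We obtain
\begin{equation}
[\delta^kX_a,X_m]_k=\pi_m\,C_mX_{m+P}.
\label{rec}
\end{equation}

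By induction, $X_m$ flips at most $\lceil m/P\rceil$ modes. The same argument,
started from the right end of the chain, shows that $X_mX_{M+1}$ flips at most
$\lceil(M+1-m)/P\rceil=N-\lceil m/P\rceil$ modes. But $X_{M+1}$ flips all $N$
modes, because $X_{M+1}T(u)X_{M+1}=T(-u)$. Therefore
\begin{equation}
X_m\ \mbox{flips exactly}\ \lceil m/P\rceil\ \mbox{modes.}
\label{A}
\end{equation}

\medskip
The string $S_r$ enters through the following statement. For $m=P(r-1)+1$, the
operator $S_rX_m$ flips at most $r$ modes, and
\begin{equation}
(S_rX_m)^F=\frac{\prod_{l\in F}\hat\lambda_l}{b_0b_P\cdots b_{P(r-1)}}\;X_m^F
\qquad(|F|=r).
\label{B}
\end{equation}
For $r=1$ this follows from $\delta X_1=b_0\eta_0X_1$. Assume it for some $r<N$,
and take $a$, $k$ from (\ref{mak}). The only term of $\delta^{k+1}X_a$ that
reaches the index $m+p=Pr$ is $b_{Pr}\pi_m\eta_{Pr}Z_m$. The operator $S_rX_m$
anticommutes with $\eta_j$ exactly when $j<Pr$. It also anticommutes with $X_a$,
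through the factor $\eta_0$. So the bracket $[\ ,\ ]_k$ again removes all the
other terms. Since $Z_m=C_mX_{m+P}X_m$ commutes with $S_r$, we find
\begin{equation}
[\delta^{k+1}X_a,S_rX_m]_k=b_{Pr}\,\pi_m\,C_mS_{r+1}X_{m+P}.
\label{rec2}
\end{equation}
Apply (\ref{top}) to the left sides of (\ref{rec}) and (\ref{rec2}). In the term
$l$, the additional $\delta$ supplies $\hat\lambda_l$, and (\ref{B}) supplies
$\hat\lambda_{l'}$ for the other $l'\in F$. Each of these factors can be moved to
the left, because it commutes with a component that does not flip its mode. This
proves the statement for $r+1$.

\medskip
It remains to find $(X_m^F)^2$. Let $\Dr$ denote the determinant of the upper
left $r\times r$ block. Write $L=R\,{\rm diag}(\varepsilon_k^2)R^{-1}$. The
Cauchy-Binet formula gives, for any function $f$ on the spectrum of $L$,
\begin{equation}
\Dr f(L)=\sum_{|F|=r}w_F\prod_{k\in F}f(\varepsilon_k^2),\qquad
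w_F=\det(R_{jk})\,\det\big((R^{-1})_{kj}\big),
\label{CB}
\end{equation}
where $0\leq j<r$ and $k\in F$ in both determinants. We shall show that
\begin{equation}
(X_m^F)^2=w_F\cdot1\qquad(m=P(r-1)+1,\ |F|=r).
\label{C}
\end{equation}
By continuity we may assume that the $2^N$ sums $\sum_{k\in F}\varepsilon_k$ are
distinct, and also the $2^N$ sums $\omega_F=\sum_{k\in F}\varepsilon_k^2$. Such
couplings are dense. Indeed the $\varepsilon_k$ are real analytic in the
couplings, and no linear relation among the $\varepsilon_k$ or the
$\varepsilon_k^2$ holds identically, because the $\varepsilon_k$ tend to the
arbitrary numbers $b_{Pj}$ when the other couplings tend to zero.

Let the couplings evolve from their given values by the Bogoyavlensky equations
\begin{equation}
\dot b_j=\tfrac12\,b_j\,(d_j-d_{j-p}),\qquad
d_j=b_j^2+b_{j+1}^2+\cdots+b_{j+p}^2 .
\label{flow}
\end{equation}
Positivity and $\sum_jb_j^2$ are preserved, so the solution exists for all $t$.
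Define
\[
c_m=\sum_{j<m}b_j^2,\qquad
\rho_m(t)=\exp\Big(\frac12\int_0^tc_m\,dt'\Big).
\]
Then $b_j(t)=b_j(0)\rho_{j+P}\rho_{j-p}/(\rho_{j+1}\rho_j)$, and the product
$\pi_m$ telescopes:
\begin{equation}
\pi_m(t)=\pi_m(0)\,\frac{\rho_{m+P}}{\rho_a\rho_m}.
\label{pit}
\end{equation}

The flow is solved by the usual factorization method \cite{Kostant,Symes}. Put
$D_a=E+{\rm diag}(d_{P(j-1)+a})_{j=0}^{N-1}$ for $1\leq a\leq P$. Then
\[
\dot V_a=D_aV_a-V_aD_{a+1},\qquad \dot U=D_PU-UD_1 .
\]
The entries of these equations are either (\ref{flow}) or the identity
$d_{j+1}-d_j=b_{j+P}^2-b_j^2$. Hence $\dot L=[D_1,L]$, and the $\varepsilon_k$
are constant. Moreover $L-D_1$ is strictly lower triangular. Let
$\dot G_-=G_-(L-D_1)$ and $\dot G_+=D_1G_+$, with $G_\pm(0)=1$. Then $G_-$ is
lower triangular with unit diagonal, $G_+$ is upper triangular, and
$L(t)G_+=G_+L(0)$. It follows that $G_-G_+=e^{tL(0)}$. For $m=P(r-1)+1$, the
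first $r$ diagonal entries of $D_1$ add up to $c_m$, and so
\begin{equation}
\rho_m(t)^2=\Dr G_+=\Dr e^{tL(0)}=\sum_{|F|=r}w_F\,e^{t\omega_F}.
\label{tau}
\end{equation}

The same flow acts unitarily on the spins. Consider the anti-Hermitian operator
\[
B=\sum_{i<j\leq i+p}b_ib_j\,\eta_i\eta_j .
\]
In $[B,H]$, three distinct indices $i<j<l$ can contribute only if $j-i\leq p$,
$l-j\leq p$ and $l-i>p$. In that case
$[\eta_i\eta_j,\eta_l]+[\eta_j\eta_l,\eta_i]=0$. The remaining terms come from
$[\eta_i\eta_j,\eta_j]=2\eta_i$ and $[\eta_i\eta_j,\eta_i]=-2\eta_j$, and they
show that (\ref{flow}) is equivalent to $\dot H=\frac14[B,H]$. Thus
$H(t)={\cal U}H(0)\,{\cal U}^\dagger$, where $\dot{\cal U}=\frac14B\,{\cal U}$
and ${\cal U}(0)=1$. The energies of different $s$ are distinct, so also
$\Pi_s(t)={\cal U}\,\Pi_s(0)\,{\cal U}^\dagger$.

Put $\tilde X_m(t)=\rho_m\,{\cal U}^\dagger X_m\,{\cal U}$, and let $\delta$ and
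the components refer to $t=0$. We claim that, for all $m$,
\begin{equation}
\tilde X_m(t)=\sum_Fe^{t\omega_F/2}X_m^F .
\label{linear}
\end{equation}
This is trivial for $m=0$. For $m=a\leq p$, let $B'$ be the part of $B$ with
$i<a\leq j$. At any time, $[B,X_a]=2B'X_a$ and $[H,h]=-2B'$, so that
\[
\tfrac14[H,[H,X_a]]=\big(h^2+\tfrac12[H,h]\big)X_a=c_aX_a-\tfrac12[B,X_a].
\]
This gives $d\tilde X_a/dt=\frac12\delta^2\tilde X_a$, whose solution is
(\ref{linear}). Now take (\ref{rec}) at time $t$, conjugate it by ${\cal U}$,
which commutes with $C_m$, and use (\ref{pit}). The result is
\[
[\delta^k\tilde X_a(t),\tilde X_m(t)]_k=\pi_m(0)\,C_m\tilde X_{m+P}(t).
\]
By (\ref{A}) at time $t$, the operator $\tilde X_{m+P}(t)$ flips exactly
$\lceil m/P\rceil+1$ modes. All its components are therefore given by
(\ref{top}), and (\ref{linear}) passes from $m$ to $m+P$.

Finally, $\tilde X_m(t)^2=\rho_m(t)^2$. The component $F=\emptyset$ of this
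identity is $\sum_Fe^{t\omega_F}(X_m^F)^2=\rho_m(t)^2$. Comparison with
(\ref{tau}) proves (\ref{C}). Since $X_m^F$ is Hermitian, we also learn that
$w_F\geq0$, and $\sum_Fw_F=1$ by (\ref{CB}).

\medskip
We can now write $S_r=(S_rX_m)X_m$ and take the component $F=\emptyset$. Let
$\Lambda_s=R\,{\rm diag}(\lambda_k)R^{-1}$ be the square root of $L$ selected by
the signs $s$. From (\ref{A}), (\ref{B}), (\ref{C}) and (\ref{CB}) we obtain,
for all positive couplings, all $s$, and $1\leq r\leq N$,
\begin{equation}
\Pi_sS_r\Pi_s=\frac{\Dr\Lambda_s}{b_0b_P\cdots b_{P(r-1)}}\;\Pi_s .
\label{main}
\end{equation}
In particular, the expectation value does not depend on the choice of a vector
in the degenerate eigenspace. In the Gibbs state the $s_k$ are independent, with
means $\tanh\beta\varepsilon_k$, and hence
\begin{equation}
\langle S_r\rangle_\beta=
\frac{\Dr\big(\sqrt L\,\tanh\beta\sqrt L\,\big)}{b_0b_P\cdots b_{P(r-1)}} .
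\end{equation}
In the same way (\ref{A}) and (\ref{C}) give a dynamical correlation function at
any distance from the edge. For $m=P(r-1)+1$,
\begin{equation}
\langle e^{it{\cal H}}X_me^{-it{\cal H}}X_m\rangle_\beta
=\Dr\big(\cos2t\sqrt L-i\tanh\beta\sqrt L\;\sin2t\sqrt L\,\big).
\end{equation}

\section{Ground state phase transitions}

Let $b_{Pj+a}=K_a$ $(0\leq a\leq p)$, and suppose that one coupling is strictly
larger than the others. We label it $K_0$, so the open chain is cut to begin and
end with its strongest interaction. Normalize $K_0=1$ and put
$\alpha_a=K_a^2\in(0,1)$ for $1\leq a\leq p$. In this section $r\to\infty$ and
$N-r\to\infty$, in any manner.

Let $\EE$ be the average over $r$-element sets $F$ with the probabilities $w_F$,
and let $\xi(g)=\sum_{k\in F}g(\varepsilon_k^2)$. By (\ref{CB}) and (\ref{main}),
\begin{equation}
\EE\,e^{\xi(g)}=\Dr e^{g(L)},\qquad
\langle S_r\rangle_0=\EE\,e^{\xi(\log)/2}.
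\label{prob}
\end{equation}
The matrix $\sqrt L$ is not a Toeplitz matrix, so Szeg\H{o}'s theorem does not
apply directly. We show instead that $\xi(\log)$ becomes Gaussian, and calculate
its variance and its mean.

We begin with the resolvent $G(x)=(x-L)^{-1}$. Define
\[
q_+(\zeta)=\prod_{a=1}^p(1+\alpha_a\zeta),\qquad
q(\zeta)=(1+\zeta)q_+(\zeta),\qquad \phi(\zeta)=q(\zeta)/\zeta .
\]
For $j\geq1$, $L_{ij}$ is the coefficient of $\zeta^{i-j}$ in $\phi$, while
$L_{i0}$ is the coefficient of $\zeta^i$ in $q_+$. Let $A_n(x)={\det}_n(x-L)$,
and let $B_n(x)$ be the characteristic polynomial of the $n\times n$ Toeplitz
matrix with symbol $\phi$. Expansion along the first column gives
\begin{equation}
\sum_{n\geq0}B_n\zeta^n=\frac1{q(\zeta)-x\zeta},\qquad
\sum_{n\geq0}A_n\zeta^n=\frac{q_+(\zeta)}{q(\zeta)-x\zeta},
\label{gen}
\end{equation}
and Cramer's rule gives
\begin{equation}
G_{ij}(x)=\frac{A_i(x)B_{N-1-j}(x)}{A_N(x)}\qquad(i\leq j).
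\label{green}
\end{equation}

Let $\Omega$ be the open set of $x$ for which $q(\zeta)-x\zeta$ has a unique zero
$\zeta_x$ of smallest modulus, and this zero is simple. It contains all $x$ of
large modulus, by Rouch\'e's theorem. It also contains all nonreal $x$. Indeed
$|q(\varrho e^{i\vartheta})|$ decreases strictly in $|\vartheta|\in[0,\pi]$, so
two distinct zeros of equal modulus are complex conjugates, which makes $x$ real.
A multiple zero with $x\neq0$ satisfies
\[
\frac{\zeta}{1+\zeta}+\sum_{a=1}^p\frac{\alpha_a\zeta}{1+\alpha_a\zeta}=1,
\]
and the imaginary part of this equation shows that $\zeta$, and hence $x$, is
real. Lastly $\Omega$ contains $(-\infty,0]$. The function
$q(-\varrho)/\varrho$ decreases from $\infty$ to $0$ on $(0,1]$, with nonzero
derivative, and $|\phi(\zeta)|>q(-\varrho)/\varrho$ for $|\zeta|=\varrho\leq1$,
$\zeta\neq-\varrho$. So $\zeta_x\in[-1,0)$ for $x\leq0$, and $\zeta_0=-1$.

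We have $q_+(\zeta_x)\neq0$ on $\Omega$, since otherwise $x=0$, whereas
$q_+(-1)>0$. By (\ref{gen}), $\zeta_x^nA_n$ and $\zeta_x^nB_n$ converge to
nonzero limits, locally uniformly in $\Omega$. In particular $A_N$ has no zero
near $x=0$ for large $N$, so the gap stays open. The row sums of $L$ give
$\varepsilon_k^2\leq q(1)$. We can thus fix a compact interval
$J\subset(0,\infty)$ that contains both the complement of $\Omega$ and, for large
$N$, the spectrum of $L$. On compact subsets of $\mathbb{C}\setminus J$, the
entries $G_{ij}$ with $|i-j|\leq2p$ are bounded uniformly for large $N$. For
$i\leq j$ this follows from (\ref{green}), and for $i>j$ from the recursion
\[
G_{i+1,j}=xG_{ij}-\sum_{l=i-p}^{i}L_{il}G_{lj}-\delta_{ij}.
\]

Fix a closed disc ${\cal D}$ in the half-plane ${\rm Re}\,x>0$, with real center
and with $J$ in its interior, and let $g$ be analytic near ${\cal D}$. Let
$\Theta$ be the projection onto the first $r$ coordinates. Expanding
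(\ref{prob}) to second order in $g$, we find
\begin{equation}
{\rm Var}(g):=\EE\,\xi(g)^2-(\EE\,\xi(g))^2
=\sum_{i<r\leq j}g(L)_{ij}\,g(L)_{ji}=-\tfrac12\tr\big([\Theta,g(L)]^2\big).
\label{var}
\end{equation}
Represent the two factors $g(L)$ by Cauchy integrals over two disjoint circles
in ${\cal D}$ that surround $J$. Since $[\Theta,G]=G[\Theta,L]G$, the integrand
contains
\[
\tr\big([\Theta,G(x)][\Theta,G(y)]\big)
=\tr\Big[\Big([\Theta,L]\,\frac{G(y)-G(x)}{x-y}\Big)^2\Big].
\]
The entries of $[\Theta,L]$ vanish unless both indices are within $p$ of $r$.
Only the bounded entries of $G$ appear, and therefore
\begin{equation}
|{\rm Var}(g)|\leq C\,\sup_{\cal D}|g|^2
\label{bound}
\end{equation}
with $C$ independent of $r$ and of large $N$.

If $g$ is a polynomial, and $r$ and $N-r$ are large, (\ref{var}) equals
\begin{equation}
{\cal V}(g)=\sum_{k\geq1}k\,g_kg_{-k},\qquad\mbox{where}\quad
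g(\phi(\zeta))=\sum_kg_k\zeta^k .
\label{szego}
\end{equation}
The probabilities (\ref{CB}) form a biorthogonal ensemble of $r$ points with
recurrence matrix $L$. Breuer and Duits \cite[Corollary 2.2]{BD} proved the
following for such ensembles. If the banded recurrence matrix converges, around
the entry $(r,r)$, to the Laurent matrix with symbol $\phi$, then for every real
polynomial $g$ the variable $\xi(g)-\EE\,\xi(g)$ converges in law to the centered
Gaussian of variance (\ref{szego}). Our $L$ coincides with this Laurent matrix
around $(r,r)$. Now approximate a general $g$ on ${\cal D}$ by Taylor
polynomials. By (\ref{bound}), ${\rm Var}(g)$ converges to a quadratic form
${\cal V}(g)$ that is continuous in the supremum norm on ${\cal D}$. By
Chebyshev's inequality, the Gaussian limit extends to all such $g$ that are real
on $J$, and in particular to $g=\log$.

To find ${\cal V}(\log)$, consider $g(y)=\log(y-x)$. For large negative $x$ its
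Taylor series converges on a large disc, and (\ref{szego}) remains valid on
$|\zeta|=1$. Factorize $\phi(\zeta)-x=(1-\zeta_x/\zeta)\chi(\zeta)$. The
polynomial $\chi$ has no zero in the closed unit disc, and
$\chi(0)=-1/\zeta_x$, $\chi(\zeta_x)=\zeta_x\phi'(\zeta_x)$. For $k\geq1$ we have
$g_{-k}=-\zeta_x^k/k$, and $g_k$ is the Taylor coefficient of $\log\chi$. Hence
\[
e^{-{\cal V}(g)}=\frac{\chi(\zeta_x)}{\chi(0)}=-\zeta_x^2\,\phi'(\zeta_x).
\]
Both ends of this equation are analytic in $x$ in the half-plane to the left of
${\cal D}$. At $x=0$ we obtain
\begin{equation}
e^{-{\cal V}(\log)}=q_+(-1)=\prod_{a=1}^p(1-\alpha_a).
\end{equation}

The mean $\mu$ of $\xi=\xi(\log)$ is fixed by two exact moments. Here
$V=V_1\cdots V_p$ and $U$ are lower and upper triangular with unit diagonals,
and $UV$ agrees with the Toeplitz matrix of $\phi$ except in its last row. Thus
\[
\EE\,e^{\xi}=\Dr(VU)=1,\qquad
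\EE\,e^{2\xi}=\Dr(VUVU)=\Dr(UV)=(-1)^rB_r(0).
\]
The second moment is bounded, because $\zeta_0=-1$. So $e^\xi$ and $e^{\xi/2}$
are uniformly integrable. Jensen's inequality gives $\mu\leq0$, and every limit
point of $\mu$ in $[-\infty,0]$ must satisfy $e^{\mu+{\cal V}(\log)/2}=1$. Hence
$\mu\to-{\cal V}(\log)/2$, and (\ref{prob}) yields
\begin{equation}
\langle S_r\rangle_0\to e^{-{\cal V}(\log)/4+{\cal V}(\log)/8}
=\prod_{a=1}^p(1-\alpha_a)^{1/8}.
\label{onepoint}
\end{equation}

\medskip
Let us pass to the bulk strings (\ref{Ik}). We need a form of the clustering
property of gapped systems \cite{HK}, which we derive here because $S_r$ is not
local. Let $\psi$ be any normalized ground state, $\Pi$ the ground-state
projector, and ${\cal H}'={\cal H}-E_0$, with $E_0$ the ground-state energy. The
spectrum of ${\cal H}'$ lies in $\{0\}\cup[\Delta,\infty)$ for a fixed
$\Delta>0$. Let $Y$ be a unitary such that $S_rY=\epsilon YS_r$, with
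$\epsilon=\pm1$. Assume that $Y$ commutes with all $\eta_j$ with
$|j-Pr|\leq\ell$, where $\ell\to\infty$.

The $k$-fold commutator $S^{(k)}=[{\cal H},\cdots[{\cal H},S_r]\cdots]$ is a sum
of terms, each equal to $S_r$ times $k$ factors $\eta_j$ with $|j-Pr|\leq pk$.
Each term anticommutes with at most $p+2pk$ of the $\eta_j$, so
$\|S^{(k)}\|\leq(4p)^kk!$. Since $S^{(k)}\psi={\cal H}'^kS_r\psi$, we get
$\|e^{{\cal H}'/8p}S_r\psi\|\leq2$. Define a complex measure $\nu$ on the real
line by
\[
\int f\,d\nu=\langle S_rf(-{\cal H}')Y\rangle_0
-\epsilon\,\langle Yf({\cal H}')S_r\rangle_0 .
\]
The Schwarz inequality gives $\int e^{|x|/8p}\,d|\nu|(x)\leq4$. The $k$-th moment
of $\nu$ is $\langle S^{(k)}Y-\epsilon YS^{(k)}\rangle_0$, which is zero for
$pk\leq\ell$. Every weak limit point of $\nu$ thus has an exponential moment and
only vanishing moments, and so $\nu\to0$ weakly. Choose a bounded continuous $f$
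equal to $1$ on $(-\infty,-\Delta]$ and to $0$ on $[0,\infty)$, and then one
supported in $(-\Delta,\Delta)$ with $f(0)=1$. Because
$\Pi S_r\Pi=\langle S_r\rangle_0\Pi$ by (\ref{main}), the two choices give
\begin{equation}
\langle S_rY\rangle_0-\langle S_r\rangle_0\langle Y\rangle_0\to0,\qquad
(1-\epsilon)\langle S_r\rangle_0\langle Y\rangle_0\to0 .
\label{cluster}
\end{equation}

Now let $i$, $n$ and $N-i-n$ tend to infinity in (\ref{Ik}). For $\kappa=0$ we
have $I_0(n)=\langle S_iS_{i+n}\rangle_0$. The first relation in (\ref{cluster}),
with $r=i$ and $Y=S_{i+n}$, shows that it tends to the square of
(\ref{onepoint}). For $\kappa\neq0$, let $Y$ be the string in (\ref{Ik}) and
$r=i+\lfloor n/2\rfloor$. This $Y$ commutes with all $\eta_j$ except those near
its two ends, and exactly one of its factors anticommutes with $S_r$. The second
relation then gives $I_\kappa(n)\to0$. This completes the proof of (\ref{order}).

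The space of couplings therefore contains $p+1$ gapped phases. In the region
where $K_\kappa$ is the largest coupling, the string built from that interaction
is ordered, and the other $p$ strings are not. For the second model in Table 1,
and its extensions (\ref{tower}) to any $p$, the spontaneous magnetization is
\begin{equation}
\lim\,\langle\sigma^z_i\sigma^z_{i+n}\rangle_0^{1/2}
=\prod_{a=1}^p\Big(1-\frac{K_a^2}{K_0^2}\Big)^{1/8}.
\end{equation}
If $m$ of the differences $K_0-K_a$ vanish linearly in a parameter, while the
others stay positive, the string order has the exponent $m/4$ and the
magnetization has the exponent $\beta=m/8$.

\section{Multicritical point}

Let us consider the point $b_j=1$, where all the phases meet, and take
$N\to\infty$ at fixed $r$. Equations (\ref{gen}) and (\ref{green}) hold with
$q(\zeta)=(1+\zeta)^P$. For large $|x|$ they give
\[
\sum_{k\geq0}(L^k)_{0j}\,x^{-k}=xG_{0j}(x)\to
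\frac{x\,\zeta_x^{j+1}}{q_+(\zeta_x)}=\zeta_x^j+\zeta_x^{j+1},
\qquad x\zeta_x=(1+\zeta_x)^P .
\]
By Lagrange inversion, the coefficient of $x^{-k}$ in $\zeta_x^j$ is
$\frac jk\binom{Pk}{k-j}$ for $k\geq1$. Each entry $(L^k)_{0j}$ is independent of
$N$ for large $N$, and we find
\begin{equation}
(L^k)_{0j}=\frac{(Pj+1)\,(Pk)!}{(k-j)!\,(pk+j+1)!},
\label{ballot}
\end{equation}
which is understood as zero for $j>k$.

Row $0$ of $L^i$ has the entry $1$ in column $i$ and zeros beyond it. Row
operations therefore give, for integers $n\geq0$,
\[
\Dr L^n=\det\big[(L^{i+n})_{0j}\big]_{0\leq i,j<r}.
\]
For $j<r$, the expression (\ref{ballot}) is the product of
\[
\gamma(k)=\frac{\Gamma(Pk+1)}{\Gamma(k+1)\,\Gamma(pk+r+1)}
\quad\mbox{and}\quad
(Pj+1)\prod_{l=0}^{j-1}(k-l)\prod_{l=j+2}^{r}(pk+l).
\]
The second factor is a polynomial in $k$ of degree $r-1$. The determinant of
these polynomials at the points $k=i+n$ is a constant times a Vandermonde
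determinant, which does not depend on $n$. Normalizing at $n=0$, we obtain
\begin{equation}
\EE\prod_{k\in F}\varepsilon_k^{2n}=\Dr L^n
=\prod_{i=0}^{r-1}\frac{\gamma(i+n)}{\gamma(i)} .
\label{moments}
\end{equation}

The variable $\prod_{k\in F}\varepsilon_k^2$ lies in $[0,2^{Pr}]$, so the
convergence of its moments implies convergence in law as $N\to\infty$. In the
limit, the two ends of (\ref{moments}), divided by $2^{Prn}$, are bounded
analytic functions in the half-plane ${\rm Re}\,n>0$. For the right end this
follows from Stirling's formula and $P^P/p^p\leq2^P$. They agree at the positive
integers, and hence everywhere by Carlson's theorem. At $n=1/2$ we find
\begin{equation}
\langle S_r\rangle_0=\prod_{i=0}^{r-1}
\frac{\Gamma(Pi+1+\frac P2)\;\Gamma(i+1)\;\Gamma(pi+r+1)}
{\Gamma(Pi+1)\;\Gamma(i+\frac32)\;\Gamma(pi+r+1+\frac p2)} .
\label{critical}
\end{equation}
For $p=r=1$ this is $8/3\pi$, the boundary transverse magnetization of the
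critical Ising chain. For Fendley's chain, $p=2$, it gives
$\langle\eta_0\rangle_0=3/4$ and $\langle\eta_0\eta_3\rangle_0=21/32$.

For large $r$ we use
\[
\log\frac{\Gamma(y+1+d)}{\Gamma(y+1)}=d\log y+\frac{d(d+1)}{2y}+O(y^{-2}).
\]
Up to terms that converge as $r\to\infty$, the gamma functions in
(\ref{critical}) that do not contain $r$ contribute to the logarithm
\[
\sum_{i=1}^{r-1}\Big(\frac P2\log P+\frac p2\log i+\frac p{8i}\Big)
\simeq\frac{Pr}2\log P+\frac p2(r\log r-r)-\frac p8\log r ,
\]
and those that contain $r$ contribute
\[
-\frac p2\sum_{i=0}^{r-1}\log(pi+r)
\simeq-\frac{Pr}2\log P-\frac p2(r\log r-r).
\]
Thus, with a constant $C_p>0$,
\begin{equation}
\langle S_r\rangle_0=C_p\,r^{-p/8}\,(1+o(1)).
\end{equation}
The exponent is that of a product of $p$ independent critical Ising strings.
For $p\geq2$, however, the dynamical exponent at this point is $(p+1)/2$
\cite{Fendley,AP}. The exponent $p/8$ therefore does not come from $p$ decoupled
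Ising chains with $c=p/2$, in contrast to the models of \cite{Minami17}.

\section{Conclusion}

We have extended the algebraic calculation of string order from series of range
$1$ to series of any range $p$. The determinant formula (\ref{main}) holds for
arbitrary couplings and in every eigenstate. From it we derived the order
parameters (\ref{order}) of the $p+1$ gapped phases, the exponents $\beta=m/8$,
and the closed form (\ref{critical}) at the multicritical point. Only the
relations (\ref{cond}) enter these results, so they apply to all the chains
(\ref{tower}), including those built on the stabilizers of the cluster state.

The derivation uses open boundaries, as does the known solution for the
spectrum. Strings with both ends in the bulk were obtained through the gap, and
their values at finite length and at the critical points are not determined here.
It would also be interesting to find the analogue of the flow (\ref{flow}) for
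other claw-free graphs.

\begin{thebibliography}{99}
\bibitem{Yang} C. N. Yang, Phys. Rev. 85, 808 (1952).
\bibitem{Onsager} L. Onsager, Phys. Rev. 65, 117 (1944).
\bibitem{Pfeuty} P. Pfeuty, Ann. Phys. 57, 79 (1970).
\bibitem{Minami16} K. Minami, J. Phys. Soc. Jpn. 85, 024003 (2016).
\bibitem{Minami17} K. Minami, Nucl. Phys. B 925, 144 (2017).
\bibitem{Perk17} J. H. H. Perk, arXiv:1710.03384.
\bibitem{VJP} R. Verresen, N. G. Jones, and F. Pollmann,
Phys. Rev. Lett. 120, 057001 (2018).
\bibitem{JV19} N. G. Jones and R. Verresen, J. Stat. Phys. 175, 1164 (2019).
\bibitem{JV23} N. G. Jones and R. Verresen, SIGMA 19, 098 (2023).
\bibitem{CF} A. Chapman and S. T. Flammia, Quantum 4, 278 (2020).
\bibitem{Ogura} M. Ogura, Y. Imamura, N. Kameyama, K. Minami, and M. Sato,
Phys. Rev. B 102, 245118 (2020).
\bibitem{ECF} S. J. Elman, A. Chapman, and S. T. Flammia,
Commun. Math. Phys. 388, 969 (2021).
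\bibitem{Fendley} P. Fendley, J. Phys. A 52, 335002 (2019).
\bibitem{AP} F. C. Alcaraz and R. A. Pimenta,
Phys. Rev. B 102, 121101(R) (2020); Phys. Rev. B 102, 235170 (2020).
\bibitem{CEM} A. Chapman, S. J. Elman, and R. L. Mann, arXiv:2305.15625.
\bibitem{FPV} K. Fukai, B. Pozsgay, and I. Vona,
arXiv:2602.03431; arXiv:2605.31453.
\bibitem{VMP} I. Vona, M. Mesty\'an, and B. Pozsgay,
Phys. Rev. B 111, 144306 (2025).
\bibitem{APS} F. C. Alcaraz, R. A. Pimenta, and J. Sirker,
Phys. Rev. B 107, 235136 (2023).
\bibitem{SBPV} D. Sz\'asz-Schagrin, P. Bayona-Pena, L. Piroli, and E. Vernier,
arXiv:2607.02359.
\bibitem{Bogo} O. I. Bogoyavlensky, Phys. Lett. A 134, 34 (1988).
\bibitem{Perk80} J. H. H. Perk, Phys. Lett. A 79, 1 (1980).
\bibitem{GK} F. R. Gantmacher and M. G. Krein, {\it Oscillation Matrices and
Kernels and Small Vibrations of Mechanical Systems} (AMS Chelsea, 2002).
\bibitem{Kostant} B. Kostant, Adv. Math. 34, 195 (1979).
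\bibitem{Symes} W. W. Symes, Physica D 4, 275 (1982).
\bibitem{BD} J. Breuer and M. Duits, J. Amer. Math. Soc. 30, 27 (2017);
arXiv:1309.6224.
\bibitem{HK} M. B. Hastings and T. Koma, Commun. Math. Phys. 265, 781 (2006).
\end{thebibliography}

\begin{table}[h]
\caption{Series of range $p=2$; $\sigma$ and $\tau$ are independent sets of Pauli
operators. The three columns carry the couplings $K_0$, $K_1$, $K_2$. When $K_0$
is the largest, the string order of the first column is
$[(1-K_1^2/K_0^2)(1-K_2^2/K_0^2)]^{1/4}$ in each model.}
\medskip
\footnotesize
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{llll}
\hline\hline
 & $\eta_{3j}$ & $\eta_{3j+1}$ & $\eta_{3j+2}$\\
\hline
Fendley's chain &
$\sigma^z_{3j-2}\sigma^z_{3j-1}\sigma^x_{3j}$ &
$\sigma^z_{3j-1}\sigma^z_{3j}\sigma^x_{3j+1}$ &
$\sigma^z_{3j}\sigma^z_{3j+1}\sigma^x_{3j+2}$\\
Ising ladder &
$\sigma^z_j\sigma^z_{j+1}$ &
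$\sigma^x_{j+1}\tau^x_j$ &
$\sigma^x_{j+1}\tau^z_j\tau^z_{j+1}$\\
Cluster ladder &
$\sigma^x_j\sigma^z_{j+1}\sigma^x_{j+2}$ &
$\sigma^x_{j+1}\sigma^x_{j+2}\tau^x_j$ &
$\sigma^x_{j+1}\sigma^x_{j+2}\tau^z_j\tau^z_{j+1}$\\
\hline\hline
\end{tabular}
\end{table}

\end{document}
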